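\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[General fat points and the characteristic]{On the Dependence of the Hilbert Function of General Fat Points on the Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exceptions in the Alexander--Hirschowitz theorem do not involve the characteristic of the ground field, and neither does the conjectured Hilbert function of general fat points in the plane. We show that the Hilbert function of general fat points in $\PP^n$ can nevertheless depend on the characteristic. Our method passes, by Gale duality, to invariants of a three-dimensional vector group, and from there to plane curves. We prove:
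\begin{itemize}
\item The quintic forms on $\PP^{10}$ with $14$ general quadruple points form a vector space of dimension $15$ in characteristic two, and of dimension $14$ in every other characteristic.
\item For each $n\ge 10$, some linear system in $\PP^n$ with general multiple points is non-empty in characteristic two and empty in every other characteristic.
\item Let $d=5$ or $d\ge 8$. The forms of degree $d$ on $\PP^{3d-5}$ with $3d-1$ general points of multiplicity $d-1$ have larger dimension in characteristic two than in characteristic zero, by at least $\max\{1,d-10\}$.
\item For $14$ general points of equal multiplicity in $\PP^{10}$, the corresponding difference is unbounded.
\end{itemize}
No computer calculations are used. We close with a conjecture for the exact difference in the third case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The interpolation problem asks for the dimension of the space
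\[
\cL_n(d;m_1,\dots,m_s)
\]
of forms of degree $d$ on $\PP^n$ that have multiplicity at least $m_i$ at the $i$-th of $s$ general points. It is naturally posed over an arbitrary field (see, for instance, \cite{Harris}). The dimension is that of the kernel of a matrix whose entries are integer polynomials in the coordinates of the points. So, besides the numerical data, it can depend only on the characteristic. The question we settle here is whether it ever does.

For special points, dependence on the characteristic is familiar, because some configurations exist only in certain characteristics. For general points the evidence has been on the other side. In the plane, Harbourne's formula for at most nine points, and his conjecture for any number of points \cite{Harbourne}, make no reference to the characteristic. The same is true of the list of exceptions in the theorem of Alexander and Hirschowitz on double points \cite{AH}. In characteristic zero the problem is dual to one about powers of linear forms \cite{EI}. Ideals of such powers do change in characteristic $p$, since $p$-th powers are additive. This has no bearing on fat points, because the duality then requires divided powers. We know of no earlier example in which the Hilbert function of general fat points in a projective space changes with the characteristic.

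The basic examples below have $n+4$ points in $\PP^n$. Up to $n+3$ points the problem is well understood in characteristic zero, by work of Castravet and Tevelev \cite{CT}, Sturmfels and Xu \cite{SX}, and Laface, Postinghel and Santana S\'anchez \cite{LPS}. Beyond that much less is known; indeed, Boij and Lundqvist \cite{BL} recently showed that the Fr\"oberg--Iarrobino conjecture fails in every sufficiently large number of variables. The case $m_i=d-1$ is dual to squares of linear forms. It was explored by computer in \cite{FH} and \cite{Froberg}. Our first example lies in the range of those experiments, and we claim no priority for its value in characteristic zero. The closest earlier observation seems to be the following. Crispin Qui\~nonez, Lundqvist and Nenashev \cite{CLN} compared general quadrics in the exterior algebra with squares of general linear forms in the square-free algebra, over $\mathbb C$. Fr\"oberg and Lundqvist \cite[Question 5.1]{FL} report that for three forms the two Hilbert series need not agree. In characteristic two these two ambient algebras coincide.

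Our argument can be summarized as follows. The Gale transform of $n+4$ general points of $\PP^n$ is a set of $n+4$ general points of the plane. To each member of our linear system we attach a polynomial $\varphi(a,b)$ in two points of the plane. For the degrees that we consider, $\varphi(b,a)=-\varphi(a,b)$. Hence $\varphi(a,a)=0$ unless the characteristic is two. In characteristic two the discriminant of a binary quadratic form is a square, and this provides a candidate with $\varphi(a,a)\neq0$. The main work is to show that the candidate comes from a hypersurface.

Section~\ref{framework} sets up the tools. These are the description of the linear systems by invariants, due to Nagata and Mukai, the polynomial $\varphi$, and a resolution of the kernel of the substitution that defines $\varphi$. In Section~\ref{quintics} we treat fourteen quadruple points in $\PP^{10}$ in all characteristics (Theorem~\ref{thm:quintics}). In Section~\ref{higher} we multiply the extra quintic by other forms, and so obtain infinite families in which the difference is unbounded (Theorem~\ref{thm:general}).

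All our examples concern the prime two and spaces of dimension at least ten. We do not know whether an odd prime can behave differently from zero, and our results say nothing about the plane.

\section{General framework}\label{framework}

Let $k$ be an algebraically closed field of any characteristic.

\begin{notation}
We write $\dim_p\cL$ for the vector space dimension of a linear system $\cL$ with general base points in characteristic $p\ge0$. A multiplicity $m$ that occurs $r$ times is written $m^r$.

Put $S=k[x_1,x_2,x_3]$, and let $[a,b,c]$ be the determinant of $a,b,c\in k^3$. Fix general vectors $q_1,\dots,q_s\in k^3$. The vector group $G=S_1$ acts on $k[z_1,\dots,z_s]$ by
\[
z_i\longmapsto z_i+\ell(q_i)\qquad(\ell\in S_1).
\]
For $J\subset\{1,\dots,s\}$, let $M^J$ be the span of the square-free monomials in the variables $z_j$, $j\in J$. It is stable under $G$. Set $M=M^{\{1,\dots,s\}}$.
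\end{notation}

The first lemma goes back to Nagata \cite{Nagata} and Mukai \cite{Mukai}.

\begin{lemma}\label{lem:gale}
Let $s\ge5$ and $0\le a_i\le d$. Then $\cL_{s-4}(d;d-a_1,\dots,d-a_s)$ is the space of $G$-invariant forms $F\in k[z_1,\dots,z_s]_d$ with $\deg_{z_i}F\le a_i$ for all $i$. In particular,
\[
\cL_{s-4}(d;(d-1)^s)=M_d^G .
\]
\end{lemma}

\begin{proof}
Evaluation at the $q_i$ embeds $S_1$ in $k^s$ as a general three-dimensional subspace. So the unit vectors $e_i$ give $s$ general points of $\PP(k^s/S_1)=\PP^{s-4}$. The forms on $k^s/S_1$ are the $G$-invariant forms on $k^s$, and pulling back preserves multiplicities. Finally, a form of degree $d$ has multiplicity at least $d-a_i$ at $e_i$ exactly when its degree in $z_i$ is at most $a_i$.
\end{proof}

We use the rational cohomology $H^i(N)=H^i(G,N)$; see \cite[I.4]{Jantzen}. All our modules $N$ are graded in such a way that the comodule map $N\to k[G]\otimes N$ preserves degrees. The cohomology is computed by the normalized Hochschild complex, with terms $\fm^{\otimes i}\otimes N$, where $\fm$ is the homogeneous maximal ideal of the polynomial ring $k[G]$. Thus $H^i(N)$ is graded, and
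\begin{equation}\label{eq:trivial}
H^i(N)_d=0\quad\text{if } N_j=0 \text{ for all } j\le d-i .
\end{equation}

\begin{lemma}\label{lem:small}
Assume $|J|\ge3$. Let $U_J=\{r\in k^J:\sum_j r_jq_j=0\}$, and let $U_J*U_J\subset k^J$ be spanned by the vectors $(r_jr'_j)_{j\in J}$ with $r,r'\in U_J$.
\begin{itemize}
\item[(i)] $H^1(M^J)_d=0$ for $d\le1$, and $H^2(M^J)_d=0$ for $d\le2$.
\item[(ii)] $H^1(M^J)_2=k^J/(U_J*U_J)$, compatibly with inclusions $J\subset J'$.
\item[(iii)] If $|J|=6$, then $H^1(M^J)_2=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=k[z_j:j\in J]$ and $N=P/M^J$. Since $k^J\cong G\times(k^J/S_1)$, the module $P$ is a direct sum of copies of $k[G]$ and has no higher cohomology. Therefore
\[
H^1(M^J)=\operatorname{coker}(P^G\to N^G),\qquad H^2(M^J)=H^1(N).
\]
As $N_j=0$ for $j\le1$, this gives (i).

The space $N_2=N_2^G$ has basis $z_j^2$, $j\in J$. The ring $P^G$ is generated by the linear forms $\sum r_jz_j$ with $r\in U_J$. The product of two of them has class $\sum r_jr'_jz_j^2$ in $N_2$, which proves (ii).

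If $|J|=6$, the map $P^G_2\to N_2$ evaluates conics at six general points of $\PP(k^J/S_1)=\PP^2$, so it is onto.
\end{proof}

We now pass to the plane. Let $A$ be the polynomial ring in the nine coefficients of a linear form $L\in S_1$ and a quadratic form $Q\in S_2$. The group $G$ acts on $A$ through $(L,Q)\mapsto(L,Q+\ell L)$. As a $G$-module, $A$ is graded by the degree in $Q$. For fixed $a_1,\dots,a_s$ and $\deg_{z_i}F\le a_i$, put
\begin{equation}\label{eq:pi}
\pi(F)=F\left(\frac{Q(q_1)}{L(q_1)},\dots,\frac{Q(q_s)}{L(q_s)}\right)\prod_{i=1}^sL(q_i)^{a_i}\ \in A .
\end{equation}
The map $\pi$ is $G$-equivariant. If $F$ is a form of degree $d$, then $\pi(F)$ has bidegree $(\sum a_i-d,\ d)$ in $(L,Q)$.

Given independent vectors $a,b\in k^3$, set $L_{ab}(x)=[a,b,x]$. Choose a quadratic form $Q_{ab}$ with $Q_{ab}(\sigma a+\tau b)=\sigma\tau$. It is unique modulo $L_{ab}S_1$. Hence for $\Psi\in A^G$ we may define
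\[
\varphi_\Psi(a,b)=\Psi(L_{ab},Q_{ab}).
\]
The assignment $\Psi\mapsto\varphi_\Psi$ is a ring homomorphism.

\begin{lemma}\label{lem:phi}
Let $\Psi\in A^G$ have bidegree $(\alpha,d)$.
\begin{itemize}
\item[(i)] $\varphi_\Psi$ is a polynomial, homogeneous of degree $\alpha-d$ in each of $a$ and $b$. It is zero only if $\Psi=0$.
\item[(ii)] $\varphi_\Psi(b,a)=(-1)^\alpha\varphi_\Psi(a,b)$.
\item[(iii)] If $\Psi=\pi(F)$ and $a_i\ge1$, then $\varphi_\Psi(q_i,b)=0$ for all $b$.
\end{itemize}
\end{lemma}

\begin{proof}
On the open set where $[a,b,c]\neq0$, for a fixed vector $c$, we can take
\begin{equation}\label{eq:Qab}
Q_{ab}(x)=\frac{[x,b,c]\,[a,x,c]}{[a,b,c]^2}.
\end{equation}
So $\varphi_\Psi$ is regular on the set of independent pairs. The complement of this set has codimension two, and hence $\varphi_\Psi$ is a polynomial. Multiplying $a$ or $b$ by $\lambda$ multiplies $L_{ab}$ by $\lambda$ and $Q_{ab}$ by $\lambda^{-1}$, which gives the degree.

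A general line meets a general conic in two distinct points. Thus a general pair $(L,Q)$ has the form $(\lambda L_{ab},\mu Q_{ab})$, and (i) follows. Exchanging $a$ and $b$ changes the sign of $L_{ab}$ and leaves the condition on $Q_{ab}$ unchanged, which proves (ii). For (iii), note that $\pi(F)$ lies in the ideal $(L(q_i),Q(q_i))$, and that $L_{ab}$ and $Q_{ab}$ vanish at $a$.
\end{proof}

Invariants are supplied by resultants. For $f\in S_e$, put
\[
\rho_f=\Res(L,Q,f)\in A^G .
\]
It has bidegree $(2e,e)$. If $[a,b,c]=1$, then in the coordinates dual to $a,b,c$ we have $L_{ab}=x_3$ and may take $Q_{ab}=x_1x_2$. The resultant is $SL_3$-invariant and multiplicative, so
\begin{equation}\label{eq:res}
\varphi_{\rho_f}(a,b)=\pm f(a)f(b).
\end{equation}

For the rest of this section we take $a_1=\dots=a_s=1$ and $s\ge9$, and we study the image and the kernel of $\pi\colon M\to A$. For the image we need a result of Conca and Herzog.

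\begin{theorem}[\cite{CH}, Lemma 3.2]\label{thm:CH}
Let $\fp_1,\dots,\fp_s$ be ideals generated by linear forms in a polynomial ring over $k$, and put $\fp_B=\sum_{i\in B}\fp_i$. Then
\[
\fp_1\cdots\fp_s=\bigcap_{\emptyset\neq B\subset\{1,\dots,s\}}\fp_B^{|B|}.
\]
\end{theorem}

\begin{lemma}\label{lem:image}
Let $f\in S_e$, $e\ge3$, vanish at $q_1,\dots,q_s$. Then every multiple $\Psi$ of $\rho_f$ that is homogeneous of total degree $s$ belongs to $\pi(M)$.
\end{lemma}

\begin{proof}
Put $\fp_i=(L(q_i),Q(q_i))\subset A$. Then $\pi(M)$ is the part of $\fp_1\cdots\fp_s$ of total degree $s$. By Theorem~\ref{thm:CH} we must check that $\Psi\in\fp_B^{|B|}$ for each $B$.

If $|B|\ge6$, then $\fp_B$ is the homogeneous maximal ideal, and $s\ge|B|$. If $3\le|B|\le5$, then $\fp_B$ contains the coefficients of $L$, and $\rho_f$ has degree $2e\ge6$ in these.

Let $|B|\le2$. Since $\fp_B$ is generated by linear forms, it suffices to show that $\rho_f$ vanishes to order at least $|B|$ at a general zero $(L,Q)$ of $\fp_B$. There the line and the conic meet transversally in two points, which include the $q_i$ with $i\in B$. On an \'etale neighborhood of $(L,Q)$, the two intersection points are given by regular vector-valued functions $a$ and $b$. By \eqref{eq:res}, $\rho_f$ is a unit times $f(a)f(b)$. At least $|B|$ of these two factors vanish at $(L,Q)$.
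\end{proof}

Let $I=\ker(\pi\colon M\to A)$. Denote by $\mathbf N$ the $s\times9$ matrix of the linear map
\[
S_1\oplus S_2\ni(L,Q)\longmapsto\big(z_iL(q_i)-Q(q_i)\big)_{1\le i\le s}.
\]
Its maximal minors are the determinants
\[
\Theta(j_1,\dots,j_{s-9})=\det\big(e_{j_1},\dots,e_{j_{s-9}},\mathbf N\big).
\]
They are square-free cubics that do not involve $z_{j_1},\dots,z_{j_{s-9}}$. They are invariant, since $G$ acts on $\mathbf N$ by unipotent column operations. We introduce symbols $\theta(j_1,\dots,j_{s-9})$ of degree three, alternating in the indices, and we write $\theta(J)$ when the elements of $J$ are taken in increasing order.

\begin{proposition}\label{prop:resolution}
There is an exact sequence of graded vector spaces
\[
\cdots\to F_2\to F_1\to F_0\to I\to0,\qquad
F_t=\bigoplus_{|J|=s-9-t}M^J\otimes D_t(S_1\oplus S_2)(-3).
\]
Here $D_t$ is the $t$-th divided power, and $S_1$ and $S_2$ are placed in degrees $1$ and $0$ respectively. The map from $F_0=\bigoplus M^J\theta(J)$ sends $\theta(J)$ to $\Theta(J)$. On the summand of $F_1$ with $J=\{j_1,\dots,j_{s-10}\}$, the next map is, up to sign,
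\begin{equation}\label{eq:relation}
F\otimes(L,Q)\longmapsto\sum_{i\notin J}\big(z_iL(q_i)-Q(q_i)\big)F\,\theta(j_1,\dots,j_{s-10},i).
\end{equation}
These two maps are $G$-equivariant if $\ell\in G$ acts on $S_1\oplus S_2$ by $(L,Q)\mapsto(L,Q-\ell L)$.
\end{proposition}

\begin{proof}
Homogenize the $i$-th row of $\mathbf N$ to $z_iL(q_i)-u_iQ(q_i)$. Let $\mathfrak a\subset k[u_1,z_1,\dots,u_s,z_s]$ be the ideal of maximal minors, and $X\subset\mathbb A^{2s}$ its zero set. Then $X$ is the projection of the incidence variety
\[
\widetilde X=\{z_iL(q_i)=u_iQ(q_i)\text{ for all }i\}\subset\PP(S_1\oplus S_2)\times\mathbb A^{2s}.
\]
Suppose that exactly $t$ of the $q_i$ are common zeros of $L$ and $Q$. The fiber of $\widetilde X$ over $[L:Q]\in\PP^8$ is then a vector space of dimension $s+t$. If $L\ne0$, then $t\le2$, and such pairs have codimension $2t$. If $L=0$, then $t\le5$, and such pairs have codimension $3+t$. So $\widetilde X$ has dimension $s+8$. Its only component of this dimension is the closure of the part where $L\neq0$ and $t=0$.

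By \cite{EN}, every component of $X$ has codimension at most $s-8$. Therefore $X$ is irreducible of codimension $s-8$. By \cite{EN} again, $\mathfrak a$ is resolved by the Eagon--Northcott complex and is unmixed.

At a general point of $X$, the kernel of the matrix is spanned by a single pair $(L,Q)$, with $t=0$. Near this point $\mathfrak a$ has $s-8$ generators, whose differentials form the map
\[
(\dot u,\dot z)\longmapsto\big(\dot z_iL(q_i)-\dot u_iQ(q_i)\big)_i
\]
into the cokernel of the matrix. This map is onto because $t=0$. Hence $\mathfrak a$ is generically reduced, and so it is prime.

Setting $u_i=1$ identifies the forms of degree one in each pair $(u_i,z_i)$ with $M$. Such a form vanishes on $X$ exactly when it is killed by $\pi$. Thus $I$ is the part of $\mathfrak a$ of multidegree $(1,\dots,1)$, and the stated sequence is the corresponding part of the Eagon--Northcott complex. Equivariance is read off from the formulas.
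\end{proof}

\begin{corollary}\label{cor:cohomology}
\begin{itemize}
\item[(i)] If $s\ge13$, then $H^2(I)_5=0$ and $H^1(F_0)_5\to H^1(I)_5$ is onto.
\item[(ii)] Let $e\in\{3,4,5\}$ and $s=3e$. For every $f\in S_e$ vanishing at $q_1,\dots,q_s$, there is $F\in M_e^G$ with $\pi(F)=\rho_f$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $Z=\ker(F_0\to I)$ and $Z'=\ker(F_1\to Z)$. The modules $I$, $Z$, $Z'$ vanish in degrees below three. By \eqref{eq:trivial}, they have no $H^3$ in degree five, no $H^2$ in degree four, and no $H^1$ in degree three.

(i) Both $F_0$ and $F_1$ have filtrations with quotients $M^J(-3)$ or $M^J(-4)$, where $|J|\ge3$. Lemma~\ref{lem:small}(i) gives $H^2(F_0)_5=H^2(F_1)_5=0$. The long exact sequences now yield $H^2(I)_5=0$ and $H^2(Z)_5=0$. The latter gives the surjectivity.

(ii) By Lemma~\ref{lem:image}, $\rho_f$ is an invariant of degree $e$ in $\pi(M)\cong M/I$. So it is enough to show that $H^1(I)_e=0$. For $e=3$ this was noted above. For $e=4$ and $e=5$, the space $H^1(I)_e$ is a quotient of $H^1(F_0)_e$. The latter is a sum of spaces $H^1(M^J)_1$ with $|J|=3$, respectively $H^1(M^J)_2$ with $|J|=6$. These vanish by Lemma~\ref{lem:small}.
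\end{proof}

\section{Quintics with fourteen quadruple points}\label{quintics}

Throughout this section, up to Corollary~\ref{cor:empty}, we have $s=14$ and $a_1=\dots=a_{14}=1$. Our aim is the following theorem.

\begin{theorem}\label{thm:quintics}
We have
\[
\dim_p\cL_{10}(5;4^{14})=
\begin{cases}
15&\text{if }p=2,\\
14&\text{if }p\neq2.
\end{cases}
\]
If $p=2$, some member $F$ of this system satisfies $\varphi_{\pi(F)}(a,b)=f(a)f(b)$, where $f$ is an equation of the plane quartic through $q_1,\dots,q_{14}$.
\end{theorem}

In contrast with Corollary~\ref{cor:cohomology}(ii), the space $H^1(F_0)_5$ is now non-zero. The proof rests on the fact that none of it survives in $H^1(I)_5$.

\begin{proposition}\label{prop:vanishing}
In every characteristic, $H^1(I)_5=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:small}(ii) and Corollary~\ref{cor:cohomology}(i), $H^1(I)_5$ is spanned by the images of the classes
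\[
e_j\,\theta(j_1,\dots,j_5),\qquad j\in J=\{j_1,\dots,j_5\},
\]
where $e_j$ is the unit vector in $k^J$. Fix a linear form on $H^1(I)_5$, and let $c_j(j_1,\dots,j_5)$ be its value on this class. These numbers are alternating in $j_1,\dots,j_5$; we set them equal to zero when two of these indices agree. Lemma~\ref{lem:small}(ii) gives
\begin{equation}\label{eq:first}
\sum_{j\in J}r_jr'_j\,c_j(j_1,\dots,j_5)=0\qquad(r,r'\in U_J).
\end{equation}
For fixed $Q$, the map \eqref{eq:relation} with $L=0$ is a $G$-map $M^{\{j_1,\dots,j_4\}}(-3)\to F_0$ whose composite with $F_0\to I$ is zero. Hence
\begin{equation}\label{eq:second}
\sum_{i}Q(q_i)\,c_j(j_1,\dots,j_4,i)=0\qquad(Q\in S_2,\ j\in\{j_1,\dots,j_4\}).
\end{equation}
We must show that all the numbers $c_j(j_1,\dots,j_5)$ vanish. Since the points can be relabeled, it suffices to prove that the vector
\[
\gamma=\big(c_1(1,2,3,4,i)\big)_{i\in B},\qquad B=\{5,\dots,14\},
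\]
is zero.

Let $C$ be a set of indices, and let $E$ be a finite-dimensional space of rational functions on $k^3$ that does not depend on the $q_i$ with $i\in C$. Put
\[
E^{\perp C}=\Big\{r\in k^C:\sum_{i\in C}r_i\,g(q_i)=0\text{ for all }g\in E\Big\}.
\]
As the $q_i$ are general, this space has dimension $\max\{0,|C|-\dim E\}$. For $j=2,3,4$, set
\[
E_j=\Big\{\frac{g(x)}{[q_1,q_j,x]}: g\in S_3,\ g(q_j)=0\Big\}.
\]
This space has dimension nine, so $E_j^{\perp B}$ is spanned by a single vector $n_j$.

\smallskip\noindent{\bf Claim 1:} $\gamma$ lies in the span of $n_2$ and $n_3$.

\smallskip\noindent{\em Proof of Claim 1:} Choose coordinates in which $q_1,q_2,q_3$ are the unit vectors, and let $C=\{4,\dots,14\}$. For $\alpha=1,2,3$, consider the alternating matrix
\[
\omega_\alpha=\big(x_\alpha(q_i)\,x_\alpha(q_j)\,c_\alpha(1,2,3,i,j)\big)_{i,j\in C}.
\]
By \eqref{eq:second}, its rows lie in $W_\alpha=(S_2/x_\alpha)^{\perp C}$, that is, $\omega_\alpha\in\bigwedge^2W_\alpha$. Apply \eqref{eq:first} with $J=\{1,2,3,i,j\}$ and
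\[
r=e_i-\sum_\alpha x_\alpha(q_i)e_\alpha,\qquad r'=e_j-\sum_\alpha x_\alpha(q_j)e_\alpha .
\]
The result is
\begin{equation}\label{eq:sum}
\omega_1+\omega_2+\omega_3=0.
\end{equation}

The three spaces $S_2/x_\alpha$ contain $S_1$. They are independent modulo $S_1$, since their poles lie on different lines. So one, two or three of them span a space of dimension $6$, $9$ or $12$. As $|C|=11$, each $W_\alpha$ has dimension five, each $W_{\alpha\beta}=W_\alpha\cap W_\beta$ has dimension two, and $W_1\cap W_2\cap W_3=0$. In particular, the sum $W_0=W_{12}+W_{13}+W_{23}$ is direct.

Choose $w_1$ with $W_1=W_{12}\oplus W_{13}\oplus kw_1$, and choose $w_2,w_3$ in the same way. Any two of the $w_\alpha$ are independent modulo $W_0$. Indeed, suppose $\lambda w_1+\mu w_2=u_{12}+u_{13}+u_{23}$ with $u_{\alpha\beta}\in W_{\alpha\beta}$. Then $\lambda w_1-u_{13}\in W_{12}$, so $\lambda=0$, and likewise $\mu=0$. If all three are dependent modulo $W_0$, we rescale them and change each $w_\alpha$ by an element of $W_\alpha\cap W_0$ so that $w_1+w_2+w_3=0$. In either case their span $T$ meets $W_0$ in zero.

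Now decompose \eqref{eq:sum} in $\bigwedge^2(W_{12}\oplus W_{13}\oplus W_{23}\oplus T)$. Only $\omega_1$ has a component in $W_{12}\otimes W_{13}$, so this component vanishes. The component of the sum in $W_{12}\otimes T$ is $u\otimes w_1+u'\otimes w_2$, where the two terms come from $\omega_1$ and $\omega_2$; hence $u=0$. The same holds for $W_{13}\otimes T$. It follows that
\[
\omega_1=\omega'+\omega'',\qquad \omega'\in{\textstyle\bigwedge^2}W_{12},\quad\omega''\in{\textstyle\bigwedge^2}W_{13}.
\]
Take the row of index $4$ in this equation, and divide its $j$-th entry by $x_1(q_4)x_1(q_j)$. The diagonal entries are zero, so we obtain vectors in $k^B$. The left side gives $\gamma$. The vector coming from $\omega'$ annihilates
\[
x_1\left(S_2/x_1+S_2/x_2\right)=(x_1S_2+x_2S_2)/x_2=E_3,
\]
and the one coming from $\omega''$ annihilates $E_2$. This proves Claim 1.

\smallskip\noindent{\bf Claim 2:} The vectors $n_2,n_3,n_4$ are linearly independent.

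\smallskip\noindent{\em Proof of Claim 2:} Let $g_i$, $i\in B$, be the basis of $S_3$ dual to evaluation at the ten vectors $q_i$, $i\in B$. Every cubic $g$ satisfies $g(q_j)=\sum_{i\in B}g(q_i)g_i(q_j)$. Hence we may take
\[
n_j=\big(h_i(q_j)\big)_{i\in B},\qquad\text{where } h_i(x)=[q_1,x,q_i]\,g_i(x).
\]
The quartics $h_i$ do not depend on the general vectors $q_2,q_3,q_4$. So it is enough to show that $h_5,h_6,h_7$ are linearly independent.

This condition is open in $q_1$. Specialize $q_1$ to a general point of the line $\ell=0$ through $q_5$ and $q_6$. Then $h_5$ and $h_6$ are non-zero scalar multiples of $\ell g_5$ and $\ell g_6$, so they are independent. The cubic $g_7$ passes through nine general points and is therefore irreducible. The line through $q_1$ and $q_7$ is different from $\ell=0$. Thus $\ell$ does not divide $h_7$, and Claim 2 follows.

\smallskip
Permuting the indices $2,3,4$ changes $\gamma$ only by a sign. By Claim 1, $\gamma$ therefore lies in the span of any two of $n_2,n_3,n_4$. Claim 2 now forces $\gamma=0$.
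\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quintics}]
Lemma~\ref{lem:gale} and Proposition~\ref{prop:vanishing} give an exact sequence
\begin{equation}\label{eq:main}
0\to I_5^G\to\cL_{10}(5;4^{14})\xrightarrow{\ \pi\ }\pi(M_5)^G\to0 .
\end{equation}

We begin with the term on the left. By Proposition~\ref{prop:resolution}, the Hilbert series of $I$ in the variable $t$ is the coefficient of $y^5$ in
\[
\frac{t^3\,(1+y+ty)^{14}}{(1+y)^6(1+ty)^3}.
\]
Thus $I_j=0$ for $j\le2$, and
\begin{align*}
\dim I_3&=\tbinom85=56,\\
\dim I_4&=14\tbinom74-3\tbinom84=280,\\
\dim I_5&=91\tbinom63-42\tbinom73+6\tbinom83=686 .
\end{align*}
In degree five, the normalized Hochschild complex of $I$ is
\[
I_5\longrightarrow(\fm_1\otimes I_4)\oplus(\fm_2\otimes I_3)\longrightarrow\fm_1\otimes\fm_1\otimes I_3 .
\]
Its first and second cohomology vanish, by Proposition~\ref{prop:vanishing} and Corollary~\ref{cor:cohomology}(i). So in every characteristic
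\[
\dim I_5^G=686-(3\cdot280+6\cdot56)+9\cdot56=14 .
\]

We turn to the term on the right. An element $\Psi\in\pi(M_5)^G$ has bidegree $(9,5)$. By Lemma~\ref{lem:phi}, $\varphi_\Psi$ is a quartic in each argument, and it vanishes when either argument is one of the $q_i$. The quartic $f$ through fourteen general points is unique up to a scalar. Hence
\[
\varphi_\Psi(a,b)=\lambda f(a)f(b)
\]
for some $\lambda\in k$, and $\lambda$ determines $\Psi$. Since $9$ is odd, Lemma~\ref{lem:phi}(ii) gives $\lambda=-\lambda$. Therefore $\pi(M_5)^G$ is zero if $p\ne2$, and has dimension at most one if $p=2$.

Finally, let $p=2$. Write $L=\sum L_\alpha x_\alpha$ and $Q=\sum_{\alpha\le\beta}Q_{\alpha\beta}x_\alpha x_\beta$, and put
\[
\delta=L_1Q_{23}+L_2Q_{13}+L_3Q_{12}.
\]
Replacing $Q$ by $Q+\ell L$, with $\ell=\sum\ell_\alpha x_\alpha$, adds to $\delta$ the term
\[
2(\ell_1L_2L_3+\ell_2L_1L_3+\ell_3L_1L_2)=0 .
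\]
So $\delta$ is an invariant of bidegree $(1,1)$, and $\delta\rho_f$ is a non-zero invariant of bidegree $(9,5)$. By Lemma~\ref{lem:image} it lies in $\pi(M_5)$. Thus $\pi(M_5)^G$ has dimension one, and both assertions follow from \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:empty}
Let $n\ge10$.
\begin{itemize}
\item[(i)] The system $\cL_n(5;5^{n-10},4^{14})$, which has $n+4$ base points, has dimension $15$ in characteristic two and $14$ otherwise.
\item[(ii)] The system $\cL_n(5;5^{n-10},4^{14},1^{14})$ is non-zero if and only if the characteristic is two.
\end{itemize}
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:gale}, a point of multiplicity five has $a_i=0$, so the variable $z_i$ does not occur. This reduces (i) to Theorem~\ref{thm:quintics}. A general simple point lowers the dimension of any non-zero system by exactly one, which gives (ii).
\end{proof}

\begin{remark}
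The points $(Q(q_i)/L(q_i))_i$ sweep out a subvariety $Y\subset\PP^{10}$, a rational image of the Hilbert scheme of two points in the plane. By \eqref{eq:main}, the quintics of our system that contain $Y$ form a space of dimension $14$ in every characteristic. So $Y$ lies in the base locus of $\cL_{10}(5;4^{14})$ if and only if the characteristic is not two. The use of moduli spaces attached to the Gale dual plane to study $n+4$ points in $\PP^n$ is an idea of Mukai; see \cite{CCF} for the case $n=4$.
\end{remark}

\section{Hypersurfaces of higher degree}\label{higher}

Since $\varphi$ is multiplicative, the extra quintic produces extra forms in many other systems. The forms by which we multiply it come from Corollary~\ref{cor:cohomology}(ii). Here we obtain a lower bound for the difference of the dimensions, not its exact value.

\begin{theorem}\label{thm:general}
Let $T_0,T_1,\dots,T_r$ be subsets of $\{1,\dots,s\}$, not necessarily disjoint or distinct. Assume that $|T_0|=14$, and that $|T_j|=3d_j$ with $d_j\in\{3,4,5\}$ for $j\ge1$. Put $d=5+d_1+\dots+d_r$, and let $a_i$ be the number of indices $j\ge0$ with $i\in T_j$. Then $\cL=\cL_{s-4}(d;d-a_1,\dots,d-a_s)$ satisfies
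\[
\dim_2\cL-\dim_0\cL\ \ge\ 1+\sum_{j=1}^r\left(\binom{d_j-1}2-1\right).
\]
\end{theorem}

\begin{proof}
Let $k$ have characteristic two, and identify $\cL$ with a space of invariants as in Lemma~\ref{lem:gale}. Define a linear map $\psi$ on $\cL$ by
\[
\psi(F)(a)=\varphi_{\pi(F)}(a,a).
\]

\smallskip\noindent{\bf Claim 1:} $\dim_0\cL\le\dim\ker\psi$.

\smallskip\noindent{\em Proof of Claim 1:} Let $\cO$ be the ring of Witt vectors of $k$. It is a discrete valuation ring of characteristic zero with residue field $k$. Lift the $q_i$ to $\cO^3$. Let $\Lambda$ be the module of forms in $\cO[z_1,\dots,z_s]_d$ that have degree at most $a_i$ in $z_i$ and are invariant, as a polynomial identity in $\ell$, for the lifted action. It is the kernel of a map of free $\cO$-modules of finite rank, and hence a direct summand of the source. Therefore $\Lambda\otimes k$ embeds in $\cL$. By semicontinuity over the fraction field, $\rank\Lambda\ge\dim_0\cL$.

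Let $F\in\Lambda$. Applying Lemma~\ref{lem:phi} over an algebraic closure of the fraction field, we get a polynomial $\varphi=\varphi_{\pi(F)}$. Take for $c$ a unit vector in \eqref{eq:Qab}. Then $[a,b,c]^{2d}\varphi$ has coefficients in $\cO$, and by Gauss's lemma so does $\varphi$. The same formula shows that the formation of $\varphi$ commutes with reduction to $k$.

Now $\sum a_i=14+3\sum d_j=3d-1$. So $\pi(F)$ has odd degree $2d-1$ in $L$, and $\varphi(b,a)=-\varphi(a,b)$. As $\cO$ has characteristic zero, $\varphi(a,a)=0$. Thus $\Lambda\otimes k\subset\ker\psi$, which proves Claim 1.

\smallskip\noindent{\bf Claim 2:} $\rank\psi\ge1+\sum_{j=1}^r\big(\binom{d_j-1}2-1\big)$.

\smallskip\noindent{\em Proof of Claim 2:} Let $f_0$ be the quartic through the $q_i$ with $i\in T_0$. For $j\ge1$, let $H_j\subset S_{d_j}$ consist of the forms vanishing at the $q_i$ with $i\in T_j$. Then
\[
\dim H_j=\binom{d_j+2}2-3d_j=\binom{d_j-1}2 .
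\]
Choose any $f_j\in H_j$. Theorem~\ref{thm:quintics}, Corollary~\ref{cor:cohomology}(ii) and \eqref{eq:res} provide invariants $P_j\in M^{T_j}$, of degrees $5,d_1,\dots,d_r$, whose associated polynomials are $\pm f_j(a)f_j(b)$. The product $P_0P_1\cdots P_r$ belongs to $\cL$. By \eqref{eq:pi},
\[
\psi(P_0P_1\cdots P_r)=(f_0f_1\cdots f_r)^2 .
\]
Over a perfect field of characteristic two, the squares of linearly independent forms are linearly independent. So $\rank\psi$ is at least the dimension of the span $H_1\cdots H_r$ of all products $f_1\cdots f_r$. For non-zero finite-dimensional spaces of polynomials, comparing leading monomials gives $\dim HH'\ge\dim H+\dim H'-1$. This proves Claim 2.

\smallskip
Since $\dim_2\cL=\dim\ker\psi+\rank\psi$, the two claims give the theorem.
\end{proof}

We single out two families with equal multiplicities. In the second one, the ambient space and the points stay fixed.

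\begin{corollary}\label{cor:uniform}
\begin{itemize}
\item[(i)] If $d=5$ or $d\ge8$, then $\cL=\cL_{3d-5}(d;(d-1)^{3d-1})$ satisfies
\[
\dim_2\cL-\dim_0\cL\ge\max\{1,d-10\}.
\]
\item[(ii)] For every $t\ge0$, the system $\cL=\cL_{10}(28t+5;(22t+4)^{14})$ satisfies
\[
\dim_2\cL-\dim_0\cL\ge14t+1 .
\]
\end{itemize}
\end{corollary}

\begin{proof}
For $d_j=3,4,5$, the $j$-th summand in Theorem~\ref{thm:general} is $0,2,5$ respectively.

For (i), write $d-5$ as a sum of numbers from $\{3,4,5\}$, at most two of which differ from $5$. Let the $T_j$ form a partition of $\{1,\dots,3d-1\}$. The bound is then at least $1$, and at least $1+(d-5)-6$.

For (ii), let $s=14$, and use each of the seven sets $\{1,\dots,14\}\setminus\{2i-1,2i\}$ exactly $t$ times. Then $r=7t$, every $d_j$ equals $4$, $d=28t+5$, and every $a_i$ equals $6t+1$.
\end{proof}

In the situation of Corollary~\ref{cor:uniform}(i), the polynomial $\varphi_{\pi(F)}$ is, in characteristic two, a symmetric element of $H\otimes H$. Here $H$ is the space of forms of degree $d-1$ through $3d-1$ general points of the plane. Hence $\psi(F)$ is the square of an element of $H$, and
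\[
\rank\psi\le\dim H=\binom{d-2}2-2 .
\]
For $d=5$ this bound is attained, and it accounts for the entire difference between the two characteristics. We have not proved either statement for larger $d$, and for $d=6,7$ our construction gives no extra form at all. We expect that the case $d=5$ is typical.

\begin{conjecture}
Let $d\ge5$ and $\cL=\cL_{3d-5}(d;(d-1)^{3d-1})$. Then $\dim_p\cL=\dim_0\cL$ for every odd prime $p$, while
\[
\dim_2\cL=\dim_0\cL+\binom{d-2}2-2 .
\]
\end{conjecture}

\end{document}
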